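\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rev}{\mathcal{R}^n}

\title{The Logarithmic Minkowski Problem for Bodies of Revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subspace concentration condition characterizes the cone-volume measures of origin-symmetric convex bodies. Without origin-symmetry it is sufficient but not necessary. We give a necessary and sufficient condition, in every dimension, for a measure not concentrated in a closed hemisphere to be the cone-volume measure of a convex body of revolution. No evenness, discreteness or regularity is assumed. When the poles violate subspace concentration, solvability is decided by a threshold, computed from an explicit planar initial value problem, and there are at least two solutions below the threshold when both poles are atoms. An example shows that no such threshold exists for general convex bodies.
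\end{abstract}

\section{Introduction}

Let $K\subset\R^n$, $n\geq2$, be a convex body containing the origin $o$. Its \emph{cone-volume measure} is the Borel measure on the unit sphere given by
\begin{equation*}
dV_K=\frac1n h_K\,dS_K,
\end{equation*}
where $h_K$ is the support function and $S_K$ is the surface area measure of $K$. For a polytope, the mass of $V_K$ at a facet normal is the volume of the convex hull of that facet and $o$. Up to a constant, $V_K$ is the case $p=0$ of Lutwak's $L_p$ surface area measure \cite{Lut}. Its characterization problem goes back to Firey \cite{F74}.

\medskip
\textbf{The logarithmic Minkowski problem} \cite{BLYZ}: \textit{Which finite Borel measures on $S^{n-1}$ are cone-volume measures of convex bodies?}
\medskip

B\"or\"oczky, Lutwak, Yang \& Zhang \cite{BLYZ} solved the problem for origin-symmetric bodies. The answer is the \emph{subspace concentration condition}: every proper subspace $\xi\neq\{o\}$ satisfies
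\begin{equation}\label{scc}
\mu(\xi\cap S^{n-1})\leq\frac{\dim\xi}{n}\,|\mu|,
\end{equation}
and equality occurs only if $\mu$ is concentrated on the union of $\xi$ and a complementary subspace. Here $|\mu|$ is the total mass. B\"or\"oczky \& Kalantzopoulos \cite{BK} treated bodies that are invariant under a reflection group with no non-zero fixed vector. In both settings the centroid is at the origin.

When the origin is free to move, the subspace concentration condition remains sufficient, as Chen, Li \& Zhu \cite{CLZ} proved, but it is no longer necessary. For discrete measures, weaker sufficient conditions were found by Stancu \cite{Sta}, Zhu \cite{Zhu}, and B\"or\"oczky, Heged\H{u}s \& Zhu \cite{BHZ}. None of these results covers a pair of antipodal atoms of combined mass greater than $|\mu|/n$. For such pairs, B\"or\"oczky \& Heged\H{u}s \cite{BH} obtained a necessary condition, recently refined by Lai \& Wang \cite{LW}. An exact answer is known for quadrilaterals, by Liu, Lu, Sun \& Xiong \cite{LLSX}. See Baumbach \cite{Bau} and Baumbach, Chen \& Henk \cite{BCH} for recent work on polytopes, and Liu, Sun \& Xiong \cite{LSX} for uniqueness among centered bodies.

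This paper solves the problem for bodies of revolution. The corresponding case of the Christoffel--Minkowski problem was solved by Firey \cite{F70} for regular data, and in general by Brauner, Hofst\"atter \& Ortega-Moreno \cite{BHO} and Mussnig \& Ulivelli \cite{MU}. As there, the symmetry reduces the problem to the profile curve. Here, however, the equation involves the position of the origin, and a measure may have several solutions.

Fix $e\in S^{n-1}$. A measure is \emph{zonal} if it is invariant under all orthogonal maps fixing $e$. Let $\Rev$ be the set of convex bodies that have the same invariance and contain $o$. As in \cite{CLZ}, the origin is allowed to lie on the boundary. For a finite zonal measure $\mu$, put
\begin{equation*}
\alpha=\mu(\{e\}),\qquad\beta=\mu(\{-e\}),\qquad\gamma=\mu(e^\perp\cap S^{n-1}),\qquad m=|\mu|-\alpha-\beta .
\end{equation*}
After replacing $e$ by $-e$ if necessary, either $\alpha>0$ or $\alpha=\beta=0$. Write $\vartheta(u)=\arccos(u\cdot e)$, and let
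\begin{equation}\label{quantile}
\phi(s)=\inf\{t\in[0,\pi]:\mu(\{\vartheta\leq t\})>s\},\qquad s\geq0,
\end{equation}
with $\inf\emptyset=\pi$. When $\alpha>0$, consider for each $a>0$ the initial value problem
\begin{equation}\label{ivp}
(r',y')=\frac{(\cos\phi,\,-\sin\phi)}{(n-1)\,r^{n-2}\,(r\sin\phi+y\cos\phi)},\qquad
r(\alpha)=\Big(\frac\alpha a\Big)^{\frac1{n-1}},\quad y(\alpha)=a .
\end{equation}
Let $T_\mu(a)$ be the supremum of the times up to which \eqref{ivp} has a solution with $r$ and $r\sin\phi+y\cos\phi$ bounded below by a positive constant. The function $T_\mu$ does not depend on $\beta$. Hence neither does
\begin{equation*}
\beta^*=\sup_{a>0}T_\mu(a)-\alpha-m .
\end{equation*}
If $\mu$ charges only finitely many latitudes, $T_\mu$ is given by a finite recursion (Remark \ref{recursion}). The main results are as follows.

\begin{mainthm}[Characterization for bodies of revolution]
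Let $\mu$ be a finite zonal measure that is not concentrated in any closed hemisphere, with $\alpha>0$ or $\alpha=\beta=0$.
\begin{enumerate}[(i)]
\item If $\alpha+\beta<|\mu|/n$, then $\mu=V_K$ for some $K\in\Rev$ if and only if $\gamma<\frac{n-1}n|\mu|$.
\item If $\alpha+\beta\geq|\mu|/n$, then $\mu=V_K$ for some $K\in\Rev$ if and only if $T_\mu(a)\geq|\mu|$ for some $a>0$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Threshold for heavy poles]
Let $\mu$ be a finite zonal measure with $\alpha,\beta>0$ and $\alpha+\beta>|\mu|/n$. The equation $V_K=\mu$ has no solution in $\Rev$ if $\beta>\beta^*$, at least one if $\beta=\beta^*$, and at least two if $\beta<\beta^*$. Every solution contains $o$ in its interior.
\end{mainthm}

The existence statement in (i) is covered by \cite{CLZ}, apart from the symmetry of the solution. The new range is (ii). We also prove that solvability survives lowering the masses at the poles (Theorem \ref{monotone}), and we give explicit bounds for $\beta^*$. These include an integral condition under which solutions exist beyond \eqref{scc} (Proposition \ref{bounds}).

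We do not solve the problem for general convex bodies. Section \ref{symmetry} shows that its answer must have a different form, already in the plane. There, a zonal measure may have only asymmetric solutions, and the admissible masses of one atom need not form an interval.

\section{Preliminaries}

\subsection{Convex bodies and cone-volume measures}

We refer to Schneider \cite{Sch} for background. A convex body is a compact convex set with non-empty interior. Throughout, $d=n-1$, and $\omega_d$ is the volume of the $d$-dimensional unit ball. It is convenient to work with
\begin{equation*}
\lambda_K=\frac{n}{\omega_d}V_K .
\end{equation*}
Since $V_{cK}=c^nV_K$ for $c>0$, the solutions of $V_K=\mu$ and those of $\lambda_K=\mu$ differ by a fixed dilation. The total mass $|\lambda_K|$ is $n/\omega_d$ times the volume of $K$.

We use two standard facts. First, $\lambda_K$ is weakly continuous in $K$ with respect to the Hausdorff metric. Second, if $L$ is a linear map of determinant $1$, then $\lambda_{LK}$ is the image of $\lambda_K$ under $u\mapsto L^{-t}u/|L^{-t}u|$.

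\subsection{Bodies of revolution and zonal measures}

For $x\in\R^n$, let $y=x\cdot e$ and let $r$ be the distance from $x$ to $\R e$. The boundary of $K\in\Rev$ is described by its \emph{profile}, a convex arc in the half-plane of points $z=(r,y)$ with $r\geq0$. The outer normals of the profile have the form
\begin{equation*}
v(t)=(\sin t,\cos t),\qquad t\in[0,\pi].
\end{equation*}
An element of the profile at $z$, with length $d\ell$ and normal $v(t)$, contributes the mass
\begin{equation}\label{element}
(n-1)\,r^{n-2}\,(z\cdot v(t))\,d\ell
\end{equation}
to $\lambda_K$ on the latitude $\{\vartheta=t\}$. The origin is an interior point of $K$ exactly when $h_K(e)$ and $h_K(-e)$ are positive. In particular this holds if both poles are atoms of $\lambda_K$.

An \emph{angle function} is a non-decreasing, right-continuous function $\phi:[0,\infty)\to[0,\pi]$ that equals $\pi$ for large arguments. For $S>0$, let $\mu_{\phi,S}$ be the zonal measure whose image under $\vartheta$ is the image under $\phi$ of Lebesgue measure on $[0,S)$. If $\phi$ is given by \eqref{quantile}, then $\mu=\mu_{\phi,|\mu|}$, and
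\begin{equation*}
\phi=0\ \text{ on }[0,\alpha),\qquad 0<\phi<\pi\ \text{ on }(\alpha,\alpha+m),\qquad\phi=\pi\ \text{ on }[\alpha+m,\infty).
\end{equation*}

For $a>0$, let $L_a$ be the linear map that multiplies $e$ by $1/a$ and $e^\perp$ by $a^{1/d}$. It has determinant $1$ and preserves $\Rev$. On the polar angles of normals it induces the increasing homeomorphism $\tau_a$ of $[0,\pi]$ given by
\begin{equation}\label{tau}
\cot\tau_a(t)=a^{n/d}\cot t .
\end{equation}
As $a\to0$, we have $\tau_a(t)\to\pi/2$ for $0<t<\pi$. As $a\to\infty$, we have $\tau_a(t)\to0$ for $t<\pi/2$ and $\tau_a(t)\to\pi$ for $t>\pi/2$.

\begin{lem}\label{equator}
If $K\in\Rev$, then $\lambda_K(e^\perp\cap S^{n-1})\leq\frac dn|\lambda_K|$. Equality holds exactly when $K$ is a cylinder, and then the two poles together have mass $|\lambda_K|/n$.
\end{lem}

\begin{proof}
Let $R$ be the maximum of $r$ on $K$, and let $\ell\geq0$ be the length of the part of the profile on which it is attained. By \eqref{element}, the equator has mass $dR^d\ell$. The body contains a cylinder of radius $R$ and height $\ell$. So $|\lambda_K|\geq nR^d\ell$, with equality exactly when $K$ is this cylinder.
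\end{proof}

\section{The Initial Value Problem}

In this section we fix $0<\alpha\leq M$. All angle functions vanish on $[0,\alpha)$ and equal $\pi$ on $[M,\infty)$.

Given $\phi$ and $a>0$, a \emph{solution} of \eqref{ivp} on $[\alpha,S]$ is a Lipschitz curve $z=(r,y)$ that has the given initial value, satisfies the equation almost everywhere, and for which $r$ and
\begin{equation*}
p(s)=z(s)\cdot v(\phi(s))
\end{equation*}
are bounded below on $[\alpha,S)$ by a positive constant. The value $S=\alpha$ is allowed. The right side of \eqref{ivp} is smooth in $(z,\phi)$ where $r,p>0$, so solutions are unique. Let $T(\phi,a)$ be the supremum of all such $S$.

We extend $z$ to $[0,\alpha]$ by $z(s)=((s/a)^{1/d},a)$, which also satisfies the equation. The function
\begin{equation*}
w=-y\,r^d
\end{equation*}
has $w(\alpha)=-\alpha$, and \eqref{ivp} gives
\begin{equation}\label{wprime}
w'=\frac{r\sin\phi}{d\,p}-\frac{y\cos\phi}{p}=\frac1d-\frac nd\,\frac{y\cos\phi}{p}.
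\end{equation}
In particular, $w'=-1$ where $\phi=\pi$.

The first lemma says that, however the solution breaks down, it closes up to a convex body with no additional cone volume. Its proof uses the comparison with a truncated cone from \cite{BH}.

\begin{lem}\label{closing}
Let $T=T(\phi,a)$. Then $T\leq M+M^2/(4\alpha)$, and there is $K\in\Rev$ with $h_K(e)=a$ and $\lambda_K=\mu_{\phi,T}$. Moreover,
\begin{equation}\label{frustum}
w(S)\leq\frac{(S-\alpha)^2}{4\alpha}\qquad\text{for }\alpha\leq S<T,
\end{equation}
and if $T>M$, then $T=M+w(M)$.
\end{lem}

\begin{proof}
If $T=\alpha$, take for $K$ the cone with apex $o$ over the disc of radius $(\alpha/a)^{1/d}$ at height $a$. Assume from now on that $T>\alpha$.

For $\alpha\leq S<T$, let $K_S$ be the convex hull of $o$ and the hypersurface of revolution generated by $z([0,S])$. Since $\phi$ is non-decreasing with values in $[0,\pi]$, for $s,s'\in[0,S]$ we have
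\begin{equation*}
(z(s')-z(s))\cdot v(\phi(s))=\int_s^{s'}|z'(\sigma)|\sin(\phi(s)-\phi(\sigma))\,d\sigma\leq0 .
\end{equation*}
Together with $p(s)>0$ and $\sin\phi(s)\geq0$, this shows that $z(s)$ lies on the profile of $K_S$ and has outer normal $v(\phi(s))$. The polar angle of $z(s)$ is strictly increasing, because $yr'-ry'>0$. By \eqref{element} and \eqref{ivp}, the arc $z([0,S])$ contributes exactly $\mu_{\phi,S}$ to $\lambda_{K_S}$.

If $y(S)\geq0$, then $K_S$ lies in the convex circular cone with apex $o$ through $z(S)$. The rest of the profile is the segment from $z(S)$ to $o$, which contributes nothing. If $y(S)<0$, then $K_S$ lies above the height $y(S)$, since $y$ is non-increasing. The rest of the profile is then a horizontal segment. In both cases,
\begin{equation}\label{partial}
\lambda_{K_S}=\mu_{\phi,S}+\max\{w(S),0\}\,\delta_{-e}.
\end{equation}

Suppose $w(S)>0$, and put $b=-y(S)$, $r_1=r(\alpha)$, $r_2=r(S)$. The body $K_S$ contains a truncated cone of height $a+b$ and radii $r_1,r_2$. Hence
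\begin{equation*}
S+w(S)\geq(a+b)\sum_{i=0}^dr_1^ir_2^{d-i}\geq(a+b)(r_1^d+r_2^d)\geq\alpha+w(S)+2\sqrt{\alpha\,w(S)} .
\end{equation*}
This proves \eqref{frustum}. If $T>M$, then on $[M,T)$ we have $y=-p<0$, so $w>0$ and $w'=-1$ there. Thus $T\leq M+w(M)$, and the bound for $T$ follows.

The bodies $K_S$ increase with $S$. By \eqref{frustum} and \eqref{partial} their volumes are bounded, so the bodies are uniformly bounded. They converge to some $K\in\Rev$ as $S\to T$, and $h_K(e)=a$. The function $y$ is monotone and $r$ is piecewise monotone, so $z(S)$ has a limit $z(T)$. By weak continuity,
\begin{equation*}
\lambda_K=\mu_{\phi,T}+\max\{w(T),0\}\,\delta_{-e}.
\end{equation*}
Both remaining assertions follow once we show that $w(T)\leq0$.

Suppose that $w(T)>0$. Then $r(T)>0$ and $y(T)<0$, so $o$ is an interior point of $K$. Each $p(s)$ is a value of $h_K$, so $p$ is bounded below on $[\alpha,T)$ by a positive constant. Also $\phi(T-)>0$, since $y(T)\neq a$. The function $t\mapsto z(T)\cdot v(t)$ is positive at both ends of the interval $[\phi(T-),\pi]$, whose length is less than $\pi$. It is therefore positive on the whole interval. Consequently, for $s\geq T$ the right side of \eqref{ivp} is bounded and uniformly Lipschitz in $z$ near $z(T)$, with $r$ and $p$ bounded away from $0$. The solution extends beyond $T$, a contradiction.
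\end{proof}

The next lemma is the converse.

\begin{lem}\label{converse}
Suppose $K\in\Rev$, $h_K(e)=a>0$, and $\lambda_K=\mu_{\phi,S}$ with $S\geq\alpha$. Then $S\leq T(\phi,a)$.
\end{lem}

\begin{proof}
We may assume $S>\alpha$. Let $\rho(\psi)$ be the radial function of $K$ at polar angle $\psi$, and let $\psi_1=\sup\{\psi:\rho(\psi)>0\}$. On $[0,\psi_1)$ the function $\rho$ is positive and locally Lipschitz. The part of the profile that is not of the form $\rho(\psi)v(\psi)$ with $\psi<\psi_1$ is a point or a segment ending at $o$, so it carries no cone volume. Thus
\begin{equation*}
s(\psi)=(n-1)\int_0^\psi\rho(t)^n\sin^{n-2}t\,dt
\end{equation*}
is a locally bi-Lipschitz map of $(0,\psi_1)$ onto $(0,S)$. Parametrize the profile by $z(s(\psi))=\rho(\psi)v(\psi)$.

The polar angle of the outer normal at $z(s)$ is non-decreasing in $s$. By the definition of $\lambda_K$, it has the same distribution on $(0,S)$ as $\phi$, so it equals $\phi$ almost everywhere. Hence $z'=|z'|(\cos\phi,-\sin\phi)$ almost everywhere. The definition of $s(\psi)$ gives
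\begin{equation*}
1=(n-1)r^{n-2}(yr'-ry')=(n-1)r^{n-2}\,p\,|z'| ,
\end{equation*}
which is the equation in \eqref{ivp}. On $(0,\alpha)$ we have $\phi=0$, so $y=a$ and $ar^d=s$ there. This gives the initial condition.

For $\alpha<S'<S$, the curve $z$ is Lipschitz on $[\alpha,S']$ and $r$ is positive on it. The last identity bounds $p$ from below almost everywhere on $[\alpha,S')$, and then everywhere by right-continuity. So $S'\leq T(\phi,a)$.
\end{proof}

By Lemmas \ref{closing} and \ref{converse},
\begin{equation}\label{maximum}
T(\phi,a)=\max\{S\geq\alpha:\ \mu_{\phi,S}=\lambda_K\text{ for some }K\in\Rev\text{ with }h_K(e)=a\}.
\end{equation}
As a lifespan, $T$ is lower semicontinuous. As the maximum in \eqref{maximum}, it is upper semicontinuous.

\begin{lem}\label{continuity}
If $\phi_j\to\phi$ almost everywhere and $a_j\to a>0$, then $T(\phi_j,a_j)\to T(\phi,a)$. Moreover, if $\alpha<S<T(\phi,a)$, the solutions $z_j$ converge to $z$ uniformly on $[\alpha,S]$, and for large $j$ the functions $p_j$ have a common positive lower bound there.
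\end{lem}

\begin{proof}
Put $T_j=T(\phi_j,a_j)$, and let $K_j$ be the body from Lemma \ref{closing}. The numbers $T_j=|\lambda_{K_j}|$ are bounded. Each $K_j$ contains the cone with apex $o$ over the disc of radius $(\alpha/a_j)^{1/d}$ at height $a_j$. So the $K_j$ contain a common ball for large $j$ and are uniformly bounded. By Blaschke's selection theorem, along a subsequence $T_j\to T'=\limsup T_j$ and $K_j\to K\in\Rev$. Then $h_K(e)=a$ and $\lambda_K=\mu_{\phi,T'}$. Lemma \ref{converse} gives $T'\leq T(\phi,a)$.

For the lower bound we may assume $T(\phi,a)>\alpha$. Fix $\alpha<S<T(\phi,a)$ and consider the compact set
\begin{equation*}
G=\{(s,t):\ \alpha\leq s\leq S,\ \phi(s-)\leq t\leq\phi(s)\}.
\end{equation*}
The function $z(s)\cdot v(t)$ is positive for $t=\phi(s-)$ and for $t=\phi(s)$. Since $v(\pi)=-v(0)$, these two angles differ by less than $\pi$. So the function is positive on $G$. Choose $\delta>0$ such that the first coordinate of $\zeta$ and the number $\zeta\cdot v(t)$ are at least $\delta$ whenever
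\begin{equation*}
s\in[\alpha,S],\qquad|\zeta-z(s)|\leq\delta,\qquad\operatorname{dist}((s,t),G)\leq\delta .
\end{equation*}
The right side of \eqref{ivp} is bounded and Lipschitz on the compact set of these pairs $(\zeta,t)$.

If $s_j\to s$, monotonicity shows that every limit point of $\phi_j(s_j)$ lies in $[\phi(s-),\phi(s)]$. Hence, for large $j$, the graph of $\phi_j$ over $[\alpha,S]$ lies within distance $\delta$ of $G$. As long as $|z_j-z|\leq\delta$, Gronwall's inequality gives
\begin{equation*}
|z_j(s)-z(s)|\leq C\Big(|z_j(\alpha)-z(\alpha)|+\int_\alpha^S|\phi_j-\phi|\Big),
\end{equation*}
with $C$ independent of $j$. The right side tends to $0$. So for large $j$ the solution $z_j$ exists on $[\alpha,S]$, has $p_j\geq\delta$, and converges uniformly to $z$. Thus $\liminf T_j\geq S$.
\end{proof}

\section{Solving the Logarithmic Minkowski Problem}

We return to a finite zonal measure $\mu$. When $\alpha>0$, we apply the previous section with $\phi$ from \eqref{quantile} and $M=\alpha+m$, so that $T_\mu=T(\phi,\cdot)$.

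\begin{lem}\label{ends}
Suppose $\alpha>0$. Then $T_\mu$ is bounded and continuous, and
\begin{equation*}
\lim_{a\to0}T_\mu(a)=\max\Big\{\alpha+m,\ \frac nd\,m\Big\},\qquad
\lim_{a\to\infty}T_\mu(a)=\max\Big\{\mu(\{\vartheta\leq\tfrac\pi2\}),\ \frac nd\,\gamma\Big\}.
\end{equation*}
\end{lem}

\begin{proof}
Boundedness and continuity follow from Lemmas \ref{closing} and \ref{continuity}. Applying $L_a$ to the bodies in \eqref{maximum}, we obtain
\begin{equation}\label{rescale}
T_\mu(a)=T(\tau_a\circ\phi,1).
\end{equation}
For $P\geq\alpha$ and $Q\geq0$, let $\phi_{P,Q}$ be $0$ on $[0,P)$, $\pi/2$ on $[P,P+Q)$, and $\pi$ afterwards. By \eqref{tau}, the functions $\tau_a\circ\phi$ converge almost everywhere to $\phi_{\alpha,m}$ as $a\to0$. As $a\to\infty$, they converge almost everywhere to $\phi_{P,\gamma}$ with $P=\mu(\{\vartheta<\pi/2\})$.

For $\phi_{P,Q}$ and initial height $1$, the solution on $[P,P+Q]$ is
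\begin{equation}\label{cylinder}
r(s)=P^{1/d},\qquad y(s)=1-\frac{s-P}{dP}.
\end{equation}
So $w(P+Q)=Q/d-P$. If this number is not positive, the solution ends at $P+Q$. Otherwise it continues for a further time $Q/d-P$. Hence $T(\phi_{P,Q},1)=\max\{P+Q,nQ/d\}$, and Lemma \ref{continuity} gives both limits.
\end{proof}

\begin{lem}\label{ivt}
Suppose $\alpha>0$. If $\mu=\lambda_K$ for some $K\in\Rev$, then $T_\mu(a)\geq|\mu|$ for some $a>0$. The converse holds if $\mu$ is not concentrated in any closed hemisphere and $\gamma<\frac dn|\mu|$.
\end{lem}

\begin{proof}
The first assertion is Lemma \ref{converse} with $a=h_K(e)$, which is positive since $\alpha>0$. Under the additional hypotheses, Lemma \ref{ends} shows that $T_\mu(a)<|\mu|$ for large $a$. By continuity, $T_\mu(a_0)=|\mu|$ for some $a_0$. Lemma \ref{closing} then gives $K\in\Rev$ with $\lambda_K=\mu_{\phi,|\mu|}=\mu$.
\end{proof}

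We can now prove the characterization.

\begin{thm}\label{main}
Let $\mu$ be a finite zonal measure that is not concentrated in any closed hemisphere, with $\alpha>0$ or $\alpha=\beta=0$.
\begin{enumerate}[(i)]
\item If $\alpha+\beta<|\mu|/n$, then $\mu=V_K$ for some $K\in\Rev$ if and only if $\gamma<\frac dn|\mu|$.
\item If $\alpha+\beta\geq|\mu|/n$, then $\mu=V_K$ for some $K\in\Rev$ if and only if $T_\mu(a)\geq|\mu|$ for some $a>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Necessity follows from Lemma \ref{equator}. Suppose $\gamma<\frac dn|\mu|$. The hypothesis of (i) says that $nm/d>|\mu|$. If $\alpha>0$, Lemma \ref{ends} gives $T_\mu(a)>|\mu|$ for small $a$, and Lemma \ref{ivt} applies.

Now let $\alpha=\beta=0$. By the case just proved, for large $j$ there is $K_j\in\Rev$ with $\lambda_{K_j}=\mu+j^{-1}\delta_e$. Let $H_j$ be the width of $K_j$ in the direction $e$. The body $K_j'=L_{H_j}K_j$ has width $1$ in that direction. Comparison with a double cone and a cylinder shows that its maximal radius $R_j$ satisfies
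\begin{equation*}
R_j^d\leq|\mu|+j^{-1}\leq nR_j^d .
\end{equation*}
Passing to a subsequence, we may assume that $K_j'\to K'\in\Rev$ and $H_j\to H\in[0,\infty]$.

If $H=0$, then by \eqref{tau} the measure $\lambda_{K'}$ is concentrated on the equator. This contradicts Lemma \ref{equator}. If $H=\infty$, then $\lambda_{K'}$ has mass $\gamma$ on the equator, masses $\mu(\{\vartheta<\pi/2\})$ and $\mu(\{\vartheta>\pi/2\})$ at the poles, and no other mass. Both polar masses are positive, so $o$ is an interior point of $K'$. Almost all normals of its profile are therefore horizontal or vertical, and $K'$ is a cylinder. Then $\gamma=\frac dn|\mu|$, again a contradiction. Thus $0<H<\infty$, and $K_j$ converges to $K=L_H^{-1}K'$, which has $\lambda_K=\mu$.

(ii) Here $\alpha>0$ and $\gamma\leq m\leq\frac dn|\mu|$. By Lemma \ref{ivt}, it remains only to find a solution when $\gamma=m=\frac dn|\mu|$. In this case the cylinder $\{r\leq1,\ -\beta\leq y\leq\alpha\}$ has $\lambda_K=\mu$.
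\end{proof}

\begin{thm}\label{monotone}
Suppose $\mu=V_K$ for some $K\in\Rev$, and $\alpha,\beta>0$. Let $\mu'$ be obtained from $\mu$ by replacing the polar masses by $\alpha'\in[0,\alpha]$ and $\beta'\in[0,\beta]$. If $\mu'$ is not concentrated in any closed hemisphere and $\gamma<\frac dn|\mu'|$, then $\mu'=V_{K'}$ for some $K'\in\Rev$.
\end{thm}

\begin{proof}
If $\alpha'=\beta'=0$, use Theorem \ref{main}(i). Otherwise we may assume, by reflection, that $\alpha'>0$. Since $T_\mu$ does not depend on $\beta$, Lemma \ref{ivt} allows us to lower the mass at one pole whenever the other pole is an atom, provided the resulting measure satisfies the two additional hypotheses of that lemma. First lower $\alpha$ to $\alpha'$, using $\beta>0$. Then lower $\beta$ to $\beta'$, using $\alpha'>0$. The intermediate measure dominates $\mu'$ and has the same mass on the equator, so it satisfies both hypotheses.
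\end{proof}

\begin{rem}\label{recursion}
Suppose $\alpha>0$ and that, away from the poles, $\mu$ has masses $m_1,\dots,m_N$ on the latitudes $t_1<\dots<t_N$. Then $p$ is constant on each corresponding time interval, and \eqref{ivp} can be integrated. Starting from $r_0=(\alpha/a)^{1/d}$ and $y_0=a$, put
\begin{equation*}
p_i=r_{i-1}\sin t_i+y_{i-1}\cos t_i,\qquad r_i^d=r_{i-1}^d+\frac{m_i\cos t_i}{p_i},\qquad y_i=\frac{p_i-r_i\sin t_i}{\cos t_i}.
\end{equation*}
If $t_i=\pi/2$, the last formula is replaced by $y_i=y_{i-1}-m_i/(dr_i^d)$. For $\beta>0$, the inequality $T_\mu(a)\geq|\mu|$ holds exactly when all $p_i$ and $r_i^d$ are positive and $-y_Nr_N^d\geq\beta$.
\end{rem}

\section{The Threshold}

\begin{thm}\label{threshold}
Let $\mu$ be a finite zonal measure with $\alpha,\beta>0$ and $\alpha+\beta>|\mu|/n$. The equation $V_K=\mu$ has no solution in $\Rev$ if $\beta>\beta^*$, at least one if $\beta=\beta^*$, and at least two if $\beta<\beta^*$. Every solution contains $o$ in its interior.
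\end{thm}

\begin{proof}
We have $\beta^*-\beta=\sup T_\mu-|\mu|$. So the case $\beta>\beta^*$ follows from Lemma \ref{ivt}. Since $\beta>0$ and $\gamma\leq m<\frac dn|\mu|$, both limits in Lemma \ref{ends} are less than $|\mu|$. Hence the continuous function $T_\mu$ takes the value $|\mu|$ at least once if $\beta=\beta^*$, and at least twice if $\beta<\beta^*$. By Lemma \ref{closing}, each such $a$ gives a solution of $\lambda_K=\mu$ with $h_K(e)=a$, so different values of $a$ give different bodies. The origin is interior because both poles are atoms.
\end{proof}

Equality holds in \eqref{scc} for the axis $\R e$ when $\beta=m/d-\alpha$. The next result compares $\beta^*$ with this value. Put
\begin{equation*}
m_+=\mu(\{0<\vartheta<\pi/2\}),\qquad m_-=m-m_+ .
\end{equation*}

\begin{pro}\label{bounds}
If $\alpha>0$, then
\begin{equation}\label{twosided}
\max\Big\{0,\ \frac md-\alpha\Big\}\leq\beta^*\leq\frac{m_+^2}{4\alpha}+\frac{m_-}{d}.
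\end{equation}
The first inequality is strict if $m>d\alpha$, the function $\cot\phi$ is integrable on $(\alpha,\alpha+m)$, and
\begin{equation*}
J=\int_\alpha^{\alpha+m}(s-n\alpha)\cot\phi(s)\,ds>0 .
\end{equation*}
\end{pro}

\begin{proof}
The lower bound is the limit $a\to0$ in Lemma \ref{ends}. For the upper bound we may assume $T_\mu(a)>M$, so that $T_\mu(a)-M=w(M)$. By \eqref{frustum}, $w(\alpha+m_+)\leq m_+^2/(4\alpha)$. At later times $\cos\phi\leq0$. Wherever in addition $w>0$, we have $y<0$, and \eqref{wprime} gives $w'\leq1/d$. Hence $w(M)\leq m_+^2/(4\alpha)+m_-/d$.

For the last assertion, let $\varepsilon=a^{n/d}$, and let $(r_a,y_a)$ be the solution for $\tau_a\circ\phi$ with initial height $1$. Since $m>d\alpha$, we have $T(\phi_{\alpha,m},1)>M$. By Lemma \ref{continuity} and \eqref{cylinder}, as $a\to0$,
\begin{equation*}
r_a\to\alpha^{1/d},\qquad y_a\to\frac{n\alpha-s}{d\alpha}\qquad\text{uniformly on }[\alpha,M],
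\end{equation*}
and the corresponding functions $p_a$ are at least some $\delta>0$. For small $a$, Lemma \ref{closing} together with \eqref{rescale}, \eqref{wprime} and \eqref{tau} gives
\begin{equation*}
T_\mu(a)=\frac nd\,m-\frac nd\int_\alpha^M\frac{\varepsilon\,y_a\cot\phi}{r_a+\varepsilon\,y_a\cot\phi}\,ds .
\end{equation*}
The denominator equals $p_a/\sin(\tau_a\circ\phi)$, which is at least $\delta$. By dominated convergence,
\begin{equation*}
\lim_{a\to0}\frac1\varepsilon\Big(T_\mu(a)-\frac nd\,m\Big)=\frac{nJ}{d^2\alpha^{n/d}}>0 .
\end{equation*}
So $\sup T_\mu>nm/d$, that is, $\beta^*>m/d-\alpha$.
\end{proof}

\begin{rem}
The upper bound can be attained. Let $n=2$, let $m>2\alpha$, and suppose that all of $m$ lies on one latitude $t<\pi/2$. In Remark \ref{recursion}, the ratio $x=-y_1/a$ ranges over $(-1,m/\alpha-1)$, and $-y_1r_1=mx-\alpha x^2$. Thus $\beta^*=m^2/(4\alpha)$, which recovers the condition for trapezoids in \cite{LLSX}.
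\end{rem}

\section{The Role of Symmetry}\label{symmetry}

We close with two examples in the plane, with $e=(0,1)$. The first shows that Theorem \ref{main} would be false if $K$ were allowed to be an arbitrary convex body.

\begin{pro}
There is a zonal measure on $S^1$ that is the cone-volume measure of a hexagon with $o$ in its interior, but of no body in $\mathcal R^2$.
\end{pro}

\begin{proof}
Consider the hexagon with consecutive vertices
\begin{equation*}
(-3,2),\quad(-1,2),\quad(14,-13),\quad(14,-22),\quad(-6,-22),\quad(-6,-1).
\end{equation*}
Twice its cone-volume measure has mass $4$ at $e$, mass $15$ at each of $(\pm1,1)/\sqrt2$, mass $126$ at each of $(\pm1,0)$, and mass $440$ at $-e$. This measure is zonal, with $\alpha=4$, $m_+=30$, $m_-=252$ and $\beta=440$. By \eqref{twosided}, $\beta^*\leq900/16+252<440$. Theorem \ref{threshold} excludes a symmetric solution.
\end{proof}

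The second shows that Theorems \ref{monotone} and \ref{threshold} have no analogue for general bodies. We use the planar case of the theorem of B\"or\"oczky, Heged\H{u}s \& Zhu \cite{BHZ}; see also \cite{Sta}. It concerns a finitely supported measure on $S^1$ that is not concentrated in a closed half-circle. If each pair of antipodal atoms carries less than half of the total mass, then the measure is the cone-volume measure of a polygon with $o$ in its interior.

\begin{pro}
Let $\mu_\beta$ have mass $8$ at each of $e$ and $(1,1)/\sqrt2$, mass $140$ at each of $(\pm1,0)$, and mass $\beta$ at $-e$. Then $\mu_\beta$ is the cone-volume measure of a convex body with $o$ in its interior for $\beta=272$ and for $\beta=312$, but not for $\beta=280$.
\end{pro}

\begin{proof}
For $\beta=272$, the total mass is $568$ and each antipodal pair has mass $280$. So the quoted theorem applies.

A body $K$ with $o$ in its interior and $2V_K=\mu_\beta$ is a pentagon with the five given normals. It is obtained from a rectangle $[-g,f]\times[-b,a]$, with $a,b,f,g>0$, by removing an isosceles right triangle with legs $c>0$ at the corner $(f,a)$. The equations are
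\begin{gather*}
a(f+g-c)=8,\qquad c(a+f-c)=8,\\
f(a+b-c)=140,\qquad g(a+b)=140,\qquad b(f+g)=\beta .
\end{gather*}
For $\beta=312$ they are solved by $(a,b,c,f,g)=(2,26,8,7,5)$.

Adding the first and last equations and subtracting the other three gives $c(c-2a)=\beta-280$. So $\beta=280$ forces $c=2a$. The first two equations then give $f+g-2a=2(f-a)$, that is, $f=g$. The third and fourth now give $c=0$, a contradiction.
\end{proof}

\end{document}
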